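\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Riem}{\mathrm{Riem}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{A Dimension Count for Holonomy and Projective Equivalence\\
in 4-Dimensional Lorentz Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall and Lonie showed that, for most holonomy types, the Levi-Civita connection of a
4-dimensional Lorentz manifold is determined by its unparameterised geodesics. A short
proof of their theorem is given. The separate treatment of holonomy types and curvature
classes is replaced by the rank--nullity theorem for one linear map on the holonomy
algebra, after which a single type needs a few more lines. Their description of the
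exceptional metrics of types $R_{10}$, $R_{11}$ and $R_{13}$ is also recovered.

\medskip
\noindent\emph{Key words:} projective structure; holonomy algebra; Lorentz manifolds;
Sinyukov equation

\noindent\emph{Mathematics Subject Classification:} 53C29; 53C22; 53C50
\end{abstract}

\section{Introduction}

Freely falling particles single out a family of curves in space-time, but an observer of
these curves is not given their proper time. It has therefore been asked, since the work
of Weyl, how much of a Levi-Civita connection can be recovered from its geodesic paths.
Hall and Lonie~\cite{HL} found that the answer is largely controlled by the holonomy
algebra. Their main result \cite[Theorems 6.1--6.4]{HL} concerns space-times whose
curvature vanishes on no non-empty open set. It says that the paths determine the
connection for the holonomy types $R_2$, $R_3$, $R_4$, $R_6$, $R_7$, $R_8$ and $R_{12}$,
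and also for $R_{10}$, $R_{11}$ and $R_{13}$ if the curvature has class $\mathbf C$ on an
open dense set. For the last three types they also found the local form of the exceptions.
Their proof divides the manifold according to the algebraic type of the curvature, solves
the equations in an adapted tetrad on each piece, and reassembles the pieces with a
topological lemma.

Here that analysis is replaced by an inequality. For all ten types, a metric with the same
paths but a different connection forces the dimension of the holonomy algebra to exceed
the curvature rank by at least two wherever the curvature is non-zero. This settles nine
types at once, and $R_{12}$ needs one further differentiation. No canonical forms for the
unknown tensor and no decomposition of the manifold are used. The statement obtained is a
little stronger than that of~\cite{HL}, since flat open regions are allowed and class
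$\mathbf C$ is needed at only one point.

Sections~\ref{s2} and~\ref{s3} fix the notation and recall what is needed about curvature.
Section~\ref{s4} isolates the property that the ten holonomy algebras have in common.
Section~\ref{s5} recalls Sinyukov's equation, comments on earlier work and draws the first
consequence of that property. The inequality and the main theorem are proved in
Section~\ref{s6}, the exceptional metrics are found in Section~\ref{s7}, and
Section~\ref{s8} contains some closing remarks.

\section{Notation and preliminaries}\label{s2}

A \emph{space-time} $(M,g)$ is a connected Hausdorff 4-manifold with a metric of signature
$(-,+,+,+)$ and Levi-Civita connection $\nabla$. Everything is smooth. Vectors and
covectors are identified by $g$, the identity endomorphism is $I$, and
$\langle\ \rangle$ denotes a linear span. For $p,q\in T_mM$ define endomorphisms by
\[
(p\otimes q)X=g(q,X)\,p,\qquad p\wedge q=p\otimes q-q\otimes p,\qquad
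p\odot q=p\otimes q+q\otimes p .
\]
If $q\neq0$, the map $p\mapsto p\odot q$ is injective.

A \emph{bivector} is a skew-adjoint endomorphism of $T_mM$. Its rank is even and its
kernel is the orthogonal complement of its image. A bivector of rank 2 is called
\emph{simple}. It has the form $p\wedge q$, and its image $\langle p,q\rangle$ is its
\emph{blade}. Every bivector $F$ satisfies
\begin{equation}\label{comm}
[F,\,p\odot q]=Fp\odot q+p\odot Fq .
\end{equation}

\section{Curvature structure}\label{s3}

The curvature tensor $\Riem$ is described by the bivectors
$R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, which have the pair symmetry
\begin{equation}\label{pair}
g\big(R(Y,Z)W,X\big)=g\big(R(W,X)Y,Z\big).
\end{equation}
Let $B_m$ be their span at $m$. The \emph{curvature rank} is $r(m)=\dim B_m$. Being the
rank of a continuous family of linear maps, it satisfies $r\geq r(m)$ near $m$. In the
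terminology of~\cite{HL}, the curvature at $m$ has class $\mathbf D$ if $r(m)=1$, and class
$\mathbf C$ if $r(m)\geq2$ and the members of $B_m$ annihilate a common non-zero vector.
The other classes will not be needed.

\section{Holonomy theory}\label{s4}

Let $\phi_m$ be the holonomy algebra at $m$, a Lie algebra of bivectors. The following
facts are standard~\cite{KN}. Parallel transport carries the spaces $\phi_m$ onto one
another, so they form a parallel bundle $\phi$, and $B_m\subset\phi_m$. Hence, for vector
fields $X$, $Y$, $Z$,
\begin{equation}\label{hol}
G=R(Y,Z)\quad\text{and}\quad\nabla_XG\quad\text{are sections of }\phi .
\end{equation}
Parallel tensors are annihilated by $\phi$. If $M$ is simply connected, every vector
annihilated by $\phi_m$ extends to a parallel vector field.

The ten types in question are defined in Table~\ref{tab}, with Schell's
labels~\cite{Schell}. There $l,n,x,y$ is a null tetrad, whose non-zero inner products are
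$g(l,n)=g(x,x)=g(y,y)=1$, and $e_0,\dots,e_3$ is an orthonormal tetrad with $e_0$ timelike.

\begin{table}[ht]
\centering
\caption{The ten holonomy algebras. For $R_{12}$, $\omega$ is a non-zero real number.}
\label{tab}
\medskip
\begin{tabular}{|c|c|l|c|}
\hline
Type & Dimension & Basis & Every blade lies in\\
\hline
$R_2$ & 1 & $l\wedge n$ & $y^\perp$\\
$R_3$ & 1 & $l\wedge x$ & $y^\perp$\\
$R_4$ & 1 & $x\wedge y$ & $l^\perp$\\
$R_6$ & 2 & $l\wedge n$, $l\wedge x$ & $y^\perp$\\
$R_7$ & 2 & $l\wedge n$, $x\wedge y$ & $\langle l,n\rangle$ or $\langle x,y\rangle$\\
$R_8$ & 2 & $l\wedge x$, $l\wedge y$ & $l^\perp$\\
$R_{10}$ & 3 & $l\wedge n$, $l\wedge x$, $n\wedge x$ & $y^\perp$\\
$R_{11}$ & 3 & $l\wedge x$, $l\wedge y$, $x\wedge y$ & $l^\perp$\\
$R_{12}$ & 3 & $l\wedge x$, $l\wedge y$, $l\wedge n+\omega\,x\wedge y$ & $l^\perp$\\
$R_{13}$ & 3 & $e_1\wedge e_2$, $e_2\wedge e_3$, $e_1\wedge e_3$ & $e_0^\perp$\\
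\hline
\end{tabular}
\end{table}

Call $\phi$ \emph{thin} if the blades of the simple members of $\phi_m$ are contained in
finitely many proper subspaces of $T_mM$. This does not depend on $m$.

\begin{lemma}\label{thin}
Every algebra in Table~\ref{tab} is thin.
\end{lemma}

\begin{proof}
The last column must be checked. For all types except $R_7$ and $R_{12}$, the vector shown
there is annihilated by the algebra and so is orthogonal to every blade. For $R_7$, the
bivector $\alpha\,l\wedge n+\beta\,x\wedge y$ is invertible unless $\alpha\beta=0$. A member
of $R_{12}$ has the form $l\wedge(\alpha n+p)+\alpha\omega\,x\wedge y$ with
$p\in\langle x,y\rangle$. It is invertible if $\alpha\neq0$, and equals $l\wedge p$
otherwise.
\end{proof}

Thinness will be used in the following way. \emph{If $\phi$ is thin, $P:T_mM\to T_mM$ is
continuous and $X\wedge P(X)\in\phi_m$ for all $X$, then $X\wedge P(X)=0$ for all $X$.}
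Indeed, a non-zero $X\wedge P(X)$ has $X$ in its blade. So $X\wedge P(X)$ vanishes off
finitely many proper subspaces, and hence everywhere by continuity.

\section{Projective structure}\label{s5}

A metric $g'$ on $M$, of any signature and with Levi-Civita connection $\nabla'$, is
\emph{projectively related} to $g$ if the two metrics have the same unparameterised
geodesics. Classically~\cite{Eis}, this means that their Christoffel symbols satisfy
\[
\Gamma'^{\,i}_{jk}-\Gamma^i_{jk}=\delta^i_j\psi_k+\delta^i_k\psi_j
\]
for a 1-form $\psi$. A contraction gives $\psi=d\chi$, where
$\chi=\frac1{10}\ln|\det g'/\det g|$. Following Sinyukov~\cite{Sin}, put
$a^{ij}=e^{2\chi}g'^{ij}$, where $g'^{ij}$ is the inverse of $g'_{ij}$, and put
$\lambda^i=-a^{ij}\psi_j$. The equation $\nabla'g'=0$ then becomes
$\nabla_ka^{ij}=\delta^i_k\lambda^j+\delta^j_k\lambda^i$. With $a$ regarded as a
self-adjoint endomorphism, this reads
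\begin{equation}\label{sin}
\nabla_Xa=X\odot\lambda .
\end{equation}
Since $a$ is invertible, $\nabla'=\nabla$ if and only if $\lambda\equiv0$. Conversely
\cite{Sin,Bol}, every invertible self-adjoint solution of \eqref{sin} arises from the
projectively related metric
\begin{equation}\label{back}
g'(X,Y)=|\det a|^{-1}g(a^{-1}X,Y).
\end{equation}
Below, a \emph{solution} is a pair $(a,\lambda)$ satisfying \eqref{sin} with $a$
self-adjoint, but not necessarily invertible.

The trace of \eqref{sin} gives $\lambda=\frac12\grad\tr a$, so the endomorphism
$SX=\nabla_X\lambda$ is self-adjoint. The Ricci identity for $a$ is
\begin{equation}\label{ricci}
[R(Y,Z),a]=Z\odot SY-Y\odot SZ .
\end{equation}

This identity has a long history. Differentiating such integrability conditions is a
classical method, going back to Sinyukov's theorem on geodesic mappings of symmetric
spaces; see \cite{Sin,Mik}. Bolsinov, Kiosak and Matveev \cite{BKM,Bol} read \eqref{ricci}
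as saying that the curvature is a sectional operator, and they combine it with the pair
symmetry, as is done in \eqref{key} below. Hall and Lonie contract it with the kernel of
the curvature map. The conclusion \eqref{three} of the next lemma is theirs
\cite[Lemma 5.1]{HL}, and their sequel~\cite{HL2}, which again takes the holonomy types in
turn, notes that it holds for all the types in Table~\ref{tab}. It is proved afresh here
from thinness. The inequality of Section~\ref{s6} appears to be new, although the later
accounts \cite{HL2,WH,Hall} have not been checked in full.

\begin{lemma}\label{const}
Suppose that $\phi$ is thin and that $(a,\lambda)$ is a solution. Then there is a constant
$c$ such that, for all $X$ and all $G=R(Y,Z)$,
\begin{equation}\label{three}
\nabla_X\lambda=cX,\qquad G\lambda=0,\qquad [G,a]=0 .
\end{equation}
If $\lambda\not\equiv0$, the open set on which $\lambda\neq0$ is dense.
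\end{lemma}

\begin{proof}
Apply \eqref{ricci} to $X$, take the inner product with $X$ and divide by 2. This gives
\[
g\big(R(Y,Z)aX,X\big)=g(SX,Y)g(X,Z)-g(X,Y)g(SX,Z),
\]
which by \eqref{pair} says that
\begin{equation}\label{key}
R(aX,X)=X\wedge SX .
\end{equation}
The left side lies in $\phi$, so thinness gives $X\wedge SX=0$ for all $X$. Every non-zero
vector is thus an eigenvector of $S$, and $S=cI$ for a function $c$.

The Ricci identity for $\lambda$ is now $R(Y,Z)\lambda=(Yc)Z-(Zc)Y$, which by \eqref{pair}
says that
\[
R(\lambda,X)=X\wedge\grad c .
\]
Thinness gives $X\wedge\grad c=0$ for all $X$, so $\grad c=0$. Hence $c$ is constant,
$G\lambda=0$, and the right side of \eqref{ricci} vanishes.

Finally, if $\lambda$ vanishes on a non-empty open set then $c=0$. In that case $\lambda$
is parallel and so vanishes on $M$.
\end{proof}

\section{Projective structure and holonomy I}\label{s6}

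The curvature commutes with $a$, but its covariant derivative in general does not. As both
lie in $\phi$, the holonomy algebra cannot be small.

\begin{lemma}\label{count}
Suppose that $\phi$ is thin and that there is a solution with $\lambda\not\equiv0$. Then
\begin{equation}\label{ineq}
\dim\phi\geq r(m)+2
\end{equation}
at every point $m$ where $\Riem\neq0$.
\end{lemma}

\begin{proof}
Since $r\geq r(m)$ near $m$, and $\lambda\neq0$ on a dense set, it may be assumed that
$\lambda(m)\neq0$. Consider the linear map
\[
L:\phi_m\to\operatorname{End}(T_mM),\qquad L(F)=[F,a].
\]
By \eqref{three} its kernel contains $B_m$. Choose vector fields $Y$, $Z$ such that
$G=R(Y,Z)$ is non-zero at $m$. Differentiate $[G,a]=0$ and use \eqref{sin}, \eqref{comm}
and $G\lambda=0$ to obtain
\[
[\nabla_XG,\,a]=-[G,\,X\odot\lambda]=-GX\odot\lambda .
\]
By \eqref{hol}, the image of $L$ therefore contains $GX\odot\lambda$ for every $X\in T_mM$.
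The bivector $G$ has rank at least 2 and $p\mapsto p\odot\lambda$ is injective, so this
image has dimension at least 2. The rank--nullity theorem gives \eqref{ineq}.
\end{proof}

\begin{theorem}\label{main}
Let $(M,g)$ be a space-time such that either
\begin{enumerate}
\item[$(i)$] its holonomy type is $R_2$, $R_3$, $R_4$, $R_6$, $R_7$, $R_8$ or $R_{12}$, or
\item[$(ii)$] its holonomy type is $R_{10}$, $R_{11}$ or $R_{13}$ and its curvature has
class $\mathbf C$ at some point.
\end{enumerate}
Then every metric $g'$ on $M$ which is projectively related to $g$ has $\nabla'=\nabla$.
\end{theorem}

\begin{proof}
Suppose that $\lambda\not\equiv0$. The algebra $\phi$ is thin by Lemma~\ref{thin}, and
$\Riem\not\equiv0$ because $\phi\neq0$. Thus \eqref{ineq} gives $\dim\phi\geq3$, and gives
$\dim\phi\geq4$ if the curvature has class $\mathbf C$ somewhere. This contradicts
Table~\ref{tab} for every type except $R_{12}$.

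For $R_{12}$, the direction of $l$ is the intersection of all the blades in $\phi_m$, so it
is preserved by parallel transport. Locally, therefore, $l$ can be chosen so that
$\nabla_Xl$ is a multiple of $l$. Take a non-empty open set on which both $\lambda$ and
some $G=R(Y,Z)$ are nowhere zero. Since $G\lambda=0$, the bivector $G$ is simple there. Its
blade contains $l$, so $g(l,\lambda)=0$. Differentiation gives $c\,g(l,X)=0$ for all $X$,
whence $c=0$. So $\lambda$ is parallel on $M$ and is annihilated by $\phi$. But $\phi_m$
contains the invertible bivector $l\wedge n+\omega\,x\wedge y$, and this gives the
contradiction $\lambda\equiv0$.
\end{proof}

This contains Theorems 6.1--6.4 of~\cite{HL}. Once $\nabla'=\nabla$, the metric $g'$ is a
parallel tensor, and its possible forms are those listed at the end of
\cite[Section 6]{HL}.

\section{Projective structure and holonomy II}\label{s7}

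It remains to describe the exceptions for the types $R_{10}$, $R_{11}$ and $R_{13}$. In
this section $M$ is taken to be simply connected. Nothing local is lost, since the
universal cover has the same holonomy algebra. There is then a parallel vector field
$k\neq0$, with $\epsilon=g(k,k)$ equal to $1$, $0$ or $-1$ respectively, and $\phi$ is
spanned by the bivectors $X\wedge Y$ with $X,Y\in k^\perp$. A vector annihilated by $\phi$
is orthogonal to $k^\perp$, so every parallel vector field is a constant multiple of $k$.
The three types can be treated together.

\begin{theorem}\label{general}
Let $(M,g)$ be simply connected and of holonomy type $R_{10}$, $R_{11}$ or $R_{13}$. There
is a solution with $\lambda\not\equiv0$ if and only if $M$ admits a vector field $\xi$
with $\nabla_X\xi=X$ for all $X$. Given one such $\xi$, the solutions are exactly
\begin{equation}\label{sol}
a=c_0I+c_1\,\xi\otimes\xi+c_2\,k\odot\xi+c_3\,k\otimes k,\qquad
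\lambda=c_1\xi+c_2k,
\end{equation}
where $c_0,\dots,c_3$ are constants.
\end{theorem}

\begin{proof}
Differentiation shows that \eqref{sol} is a solution, with $\lambda\not\equiv0$ unless
$c_1=c_2=0$. Conversely, let $(a,\lambda)$ be a solution and let $c$ be as in
Lemma~\ref{const}. If $c\neq0$, put $b=a-c^{-1}\lambda\otimes\lambda$ and $e=0$. If $c=0$,
then $\lambda=ek$ for a constant $e$; in this case put $b=a$. In both cases
\[
\nabla_Xb=e\,X\odot k .
\]
Hence the form $\beta(X,Y)=g(bX,Y)$, restricted to the parallel bundle $k^\perp$, is
parallel and so is $\phi$-invariant. Invariance under $X\wedge Y$ gives
\[
g(X,Y)\beta(X,X)=g(X,X)\beta(X,Y)\qquad(X,Y\in k^\perp).
\]
On each fibre of $k^\perp$, this says that $\beta(X,X)/g(X,X)$ has zero derivative wherever
it is defined. The quadratic forms $\beta$ and $g$ are thus proportional on an open subset
of the fibre, and hence on all of it. So $\beta=c_0g$ on $k^\perp$, with $c_0$ constant
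because both forms are parallel.

It follows that $b=c_0I+k\odot\eta$ for a unique vector field $\eta$, and differentiation
gives $\nabla_X\eta=eX$. If $e\neq0$, then \eqref{sol} holds with $\xi=\eta/e$. If $e=0$,
then $\eta$ is a constant multiple of $k$, and either $c\neq0$ and \eqref{sol} holds with
$\xi=\lambda/c$, or $\lambda\equiv0$ and $a=c_0I+c_3\,k\otimes k$. Finally, two choices of
$\xi$ differ by a constant multiple of $k$ and so define the same family \eqref{sol}.
\end{proof}

The field $\xi$ is a cone vector field. The first step of the next proof and the
construction of coordinates are standard for such fields; compare Fedorova and Matveev
\cite[Section 2]{FM}. Write
\[
\tau=g(k,\xi),\qquad s=g(\xi,\xi),\qquad \Delta=\epsilon s-\tau^2,
\]
so that $\grad\tau=k$, $\grad s=2\xi$ and $\Delta$ is the Gram determinant of $k$ and $\xi$.

\begin{theorem}\label{forms}
In the situation of Theorem~\ref{general}, suppose that $\xi$ exists.
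\begin{enumerate}
\item[$(i)$] Wherever $\Riem\neq0$, the vectors $k$ and $\xi$ are independent and the
curvature has class $\mathbf D$, with blade $\langle k,\xi\rangle^\perp$. This blade is
null exactly when $\Delta=0$.
\item[$(ii)$] The open set on which $\Delta\neq0$ is dense. About each of its points there
are coordinates in which
\begin{align}
g&=2\,du\,dv+u^2h, & k&=\partial_v, & \xi&=u\partial_u+v\partial_v & &(\epsilon=0),
\label{null}\\
g&=\epsilon\,dt^2+\epsilon'dz^2+z^2h, & k&=\partial_t, & \xi&=t\partial_t+z\partial_z
& &(\epsilon=\pm1),\label{nonnull}
\end{align}
where $\epsilon'=\pm1$ and $h$ is a metric in the remaining coordinates $x^3$, $x^4$ alone.
\end{enumerate}
Conversely, $\nabla k=0$ and $\nabla\xi=I$ for every metric \eqref{null} or \eqref{nonnull}.
\end{theorem}

\begin{proof}
$(i)$ Each $G=R(Y,Z)$ annihilates $k$ and $\xi$. Differentiating $G\xi=0$ gives
$GX=-(\nabla_XG)\xi$. At a point where $\xi$ is a multiple of $k$ the right side vanishes
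by \eqref{hol}, and so $\Riem=0$. At any other point, a non-zero $G$ has kernel
$\langle k,\xi\rangle$ and hence blade $\langle k,\xi\rangle^\perp$. This blade is null
when $\langle k,\xi\rangle$ is degenerate, that is, when $\Delta=0$.

$(ii)$ The Hessian of $\Delta$ is $2(\epsilon I-k\otimes k)\neq0$, so $\Delta$ vanishes on
no non-empty open set. Where $\Delta\neq0$, the distribution $\langle k,\xi\rangle$ is
non-degenerate, and it is integrable because $[k,\xi]=k$. Let $x^3$, $x^4$ be independent
local first integrals. Their gradients span $\langle k,\xi\rangle^\perp$, so
$\tau,s,x^3,x^4$ are coordinates in which $g$ is block diagonal.

For the second block, use $\mathcal L_kg=0$ and $\mathcal L_\xi g=2g$. The functions
$g^{\mu\nu}=g(dx^\mu,dx^\nu)$, with $\mu,\nu\in\{3,4\}$, satisfy $k(g^{\mu\nu})=0$ and
$\xi(g^{\mu\nu})=-2g^{\mu\nu}$. Also $k(\Delta)=0$ and $\xi(\Delta)=2\Delta$. Hence
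$\Delta g^{\mu\nu}$ depends only on $x^3$, $x^4$, and this block of $g$ is $|\Delta|h$.

The first block is determined by
\[
g(d\tau,d\tau)=\epsilon,\qquad g(d\tau,ds)=2\tau,\qquad g(ds,ds)=4s .
\]
If $\epsilon=0$, the substitution $\tau=u$, $s=2uv$ gives \eqref{null}. If $\epsilon=\pm1$,
the substitution $\tau=\epsilon t$, $s=\epsilon t^2+\epsilon'z^2$, where $\epsilon'$ is the
sign of $\epsilon\Delta$, gives \eqref{nonnull}.

For the converse, the fields $k$ and $\xi$ in \eqref{null} and \eqref{nonnull} are
gradients satisfying $\mathcal L_kg=0$ and $\mathcal L_\xi g=2g$.
\end{proof}

The metrics $g'$ are now found by inverting a $2\times2$ matrix. If $a$ in \eqref{sol} is
invertible then $c_0\neq0$, and rescaling $g'$ makes $c_0=1$. Then $a=I+VCV^*$, where
$V:\mathbb R^2\to T_mM$ has columns $\xi$, $k$, the map $V^*$ is its adjoint, and
\[
C=\begin{pmatrix}c_1&c_2\\c_2&c_3\end{pmatrix},\qquad
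Q=V^*V=\begin{pmatrix}s&\tau\\ \tau&\epsilon\end{pmatrix}.
\]
With $\delta=\det C$ one has
\begin{gather*}
D=\det a=\det(1+CQ)=1+c_1s+2c_2\tau+c_3\epsilon+\delta\Delta,\\
a^{-1}=I-V(1+CQ)^{-1}CV^*=I-D^{-1}V(C+\delta\adj Q)V^* .
\end{gather*}
By \eqref{back}, up to a constant factor and on any connected set where $D\neq0$,
\begin{equation}\label{gprime}
g'=\frac{g}{D}-\frac{(c_1+\delta\epsilon)\,\xi\otimes\xi+(c_2-\delta\tau)\,k\odot\xi
+(c_3+\delta s)\,k\otimes k}{D^2}.
\end{equation}
In the coordinates \eqref{null} and \eqref{nonnull}, these are the two families of
\cite[Section 7]{HL}. Theorem~\ref{forms} also shows that a solution with
$\lambda\not\equiv0$ has $\lambda\neq0$ wherever $\Riem\neq0$, and that there is no such
solution if the curvature has class $\mathbf D$ with a null blade throughout a non-empty
open set.

Metrics $g'$ defined only locally are covered as well. Let $U\subset M$ be a connected open
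set on which $\Riem\not\equiv0$ and on which there is a solution with
$\lambda\not\equiv0$. The holonomy algebra of $U$ is a subalgebra of $\phi$ and so is thin.
By Lemma~\ref{count} it has dimension at least 3 and therefore equals $\phi$. Thus both
theorems of this section apply to the universal cover of $U$.

\section{Conclusions}\label{s8}

The theorem of Hall and Lonie has been reduced to two observations. The identity
$R(aX,X)=X\wedge SX$ forces $\nabla\lambda$ to be a multiple of the identity when the
blades in the holonomy algebra miss a dense set of vectors. The map $F\mapsto[F,a]$ then
gives the inequality \eqref{ineq}, which is sharp for the metrics of Section~\ref{s7}. The
remaining non-flat holonomy types, $R_9$, $R_{14}$ and $R_{15}$, contain $l\wedge X$ for
every $X$ and so are not thin. No claim is made about them here; examples with
$\nabla'\neq\nabla$ are given or cited in~\cite{HL}.

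Equation \eqref{sin} holds in every dimension and signature, and the proofs of
Lemmas~\ref{const} and~\ref{count} use neither. Moreover, a space of bivectors of dimension
at most 2 is thin whenever $\dim M\geq4$. For either it has at most two blades, or it is
spanned by two simple bivectors whose sum is simple, and then all its blades lie in one
3-space. So on any connected pseudo-Riemannian manifold of dimension at least 4 whose
holonomy algebra has dimension 1 or 2, every projectively related metric has the same
Levi-Civita connection.

\end{document}
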